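\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bB}{{\bf B}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\eop}{\hfill$\Box$\vspace{2mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bi-Lipschitz splitting lemmas and the growth\\ of closed geodesics on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Finsler energy on $H^1$-curves has a Gromoll--Meyer normal form in bi-Lipschitz coordinates. These coordinates cannot be differentiable at the critical point unless the metric is Riemannian along the geodesic. We then strengthen the theorem of Bangert and Klingenberg, and its Finsler version due to Lu, from infinitude of closed geodesics to growth estimates in every dimension. Let $N(t)$ count the prime closed geodesics of length at most $t$. Under Lu's hypotheses $N(t)/t$ is unbounded, and for analytic metrics so is $N(t)t^{-3/2}\log t$. If the iterates of the given geodesic are pairwise non-homotopic, then $N(t)\ge {\rm const}\cdot t^2/\log t$ for all large $t$. The main tool is a $\Z_p$-equivariant form of Bangert's homotopy.
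\end{abstract}

\section{Introduction and results}

Throughout, $M$ is a connected manifold of dimension $n\ge2$ and $F$ is a $C^k$ {\bf Finsler metric} on it, $5\le k\le\infty$. Thus $F:TM\to[0,\infty)$ is positively homogeneous of degree one, it is positive and $C^k$ off the zero section, and $F^2$ has positive definite fiberwise Hessian there. For a submanifold $N\subset M\times M$ let $\Lambda_N(M)$ be the Hilbert manifold of $H^1$-curves $\gamma:[0,1]\to M$ with $(\gamma(0),\gamma(1))\in N$. The nonconstant critical points of the energy
$$
\cL(\gamma)=\int_0^1F^2(\gamma(t),\dot\gamma(t))\,dt
$$
are geodesics. This functional has a locally Lipschitz differential \cite{Me}, but in general no second differential \cite{AS,Ca}. As in Lu's paper \cite{Lu1}, we take for $N$ either a product $M_0\times M_1$ of submanifolds or the diagonal. In the second case we write $\Lambda=H^1(S^1,M)$, where $S^1=\R/\Z$ acts by translation of the parameter.

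\vspace{2mm}\noindent{\bf Notation.} $\bB_r(E)$ is the open ball of radius $r$ about $0$ in a normed space $E$. The $m$-th iterate of a loop is $\gamma^m(t)=\gamma(mt)$. Closed geodesics are nonconstant, and $\ell(\gamma)=\sqrt{\cL(\gamma)}$ is their length. The {\bf multiplicity} of a closed geodesic is the order of its isotropy group in $S^1$; the geodesic is {\bf prime} if this order is one.

\subsection{The splitting lemmas}\label{sec:1.1}

Let $\gamma_0$ be a nonconstant critical point. Fix an auxiliary Riemannian metric $g$; when $N=M_0\times M_1$ we require $M_0,M_1$ to be totally geodesic near the ends of $\gamma_0$. It defines the $H^1$ inner product and the chart ${\rm EXP}(\xi)(t)=\exp_{\gamma_0(t)}\xi(t)$. Put $\bH=T_{\gamma_0}\Lambda_N(M)$ if $N=M_0\times M_1$. In the periodic case let $\bH$ be the orthogonal complement of $\dot\gamma_0$ in $T_{\gamma_0}\Lambda$, that is, the fiber of the normal bundle of $S^1\cdot\gamma_0$. Let $X\subset\bH$ be the dense Banach space of $C^1$ sections, and set
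$$
J=\cL\circ{\rm EXP}\quad\hbox{near }0\in\bH.
$$

We use the following facts from \cite[\S\S1, 4, 5]{Lu1}. The restriction $J|_X$ is $C^2$ near $0$. Its Hessian at $0$ extends to a bounded form $B$ on $\bH$, which gives an orthogonal decomposition $\bH=\bH^-\oplus\bH^0\oplus\bH^+$ into negative, null and positive spaces, with projections $P^-,P^0,P^+$. The spaces $\bH^-$ and $\bH^0$ lie in $X$, and their dimensions are finite; these are the {\bf index} $m^-(\gamma_0)$ and the {\bf nullity} $m^0(\gamma_0)$. There is a $C^{k-3}$ map $h$ from a ball in $\bH^0$ to $X\cap(\bH^0)^\perp$ with
\begin{equation}\label{e:h}
h(0)=0,\qquad (I-P^0)\nabla J(z+h(z))=0 .
\end{equation}
The function $J^\circ(z)=J(z+h(z))$ is $C^2$, and its first two differentials vanish at $0$. If $\gamma_0$, or its orbit, is isolated, then $0$ is an isolated critical point of $J^\circ$. In the periodic case the exponential map identifies a normal disc bundle equivariantly with a neighborhood of $S^1\cdot\gamma_0$.

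\begin{theorem}\label{th:split}
There is a bi-Lipschitz homeomorphism $\psi$ from a ball $\bB_r(\bH)$ onto an open neighborhood of $0$ such that $\psi(z)=z+h(z)$ for $z\in\bB_r(\bH^0)$ and
$$
J(\psi(\xi))=\|P^+\xi\|^2-\|P^-\xi\|^2+J^\circ(P^0\xi)\qquad\forall\xi\in\bB_r(\bH).
$$
In the periodic case $\psi$ commutes with the isotropy group of $\gamma_0$. It therefore extends to an $S^1$-equivariant, fiberwise bi-Lipschitz homeomorphism of the normal disc bundle onto a neighborhood of the zero section.
\end{theorem}

In \cite[Theorems 1.2, 1.5]{Lu1} such a normal form was obtained for a modified functional $\cL^\ast$. Later Lu \cite{Lu2} obtained it for $\cL$ itself. In both papers $\psi$ is a homeomorphism. The regularity in Theorem~\ref{th:split} cannot be raised to differentiability, even at one point.

\begin{theorem}\label{th:sharp}
If some $\psi$ as in Theorem~\ref{th:split} is Fr\'echet differentiable at $0$, then $F^2(\gamma_0(t),\cdot)$ is a quadratic form for every $t$.
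\end{theorem}

\subsection{The growth of closed geodesics}\label{sec:1.2}

Now let $M$ be closed. Put $\Lambda^b=\{\cL\le b\}$, $\Lambda(\gamma)=\{\cL<\cL(\gamma)\}$ and
$$
C_\ast(\gamma;\K)=H_\ast(\Lambda(\gamma)\cup S^1\cdot\gamma,\Lambda(\gamma);\K).
$$
We consider a closed geodesic $\gamma_0$ satisfying
\begin{description}
\item[(BK)] $m^-(\gamma_0^m)=0$ for all $m\in\N$, $\;C_\ast(\gamma_0;\Q)\ne0$, and $\gamma_0$ does not minimize $\cL$ in its free homotopy class.
\end{description}
Bangert and Klingenberg \cite[Theorem 3]{BK} showed that for a Riemannian metric this forces infinitely many closed geodesics. A Finsler version was outlined by Rademacher \cite[Theorem 7.5]{Ra2}. Lu \cite[Theorem 1.11]{Lu1} proved infinitude for Finsler metrics under the hypothesis
\begin{description}
\item[(L)] $m^-(\gamma_0^m)=0$ for all $m\in\N$, and $C_d(\gamma_0;\Q)\ne0$ for some $d\ge2$.
\end{description}
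An isolated orbit of local minima has the critical groups of a circle. So for an isolated orbit, (L) implies both (BK) and that $\gamma_0$ is not a local minimum.

Let $\beta$ run through the prime closed geodesics modulo $S^1$, and set
$$
N(t)=\#\{\beta:\ \ell(\beta)\le t\},\qquad S(t)=\sum_{\ell(\beta)\le t}\frac1{\ell(\beta)} .
$$
The value $+\infty$ is allowed. At most two such $\beta$ have the same image, so counting images instead does not affect the statements below. For comparison, the prime number rate $N(t)\sim t/\log t$ gives $S(t)\sim\log\log t$.

Write $f=J^\circ-J^\circ(0)$. We call $\gamma_0$ {\bf tame} if, for some choice of $g$, there is $\lambda<1$ such that
\begin{equation}\label{e:tame}
|\langle\nabla f(z),z\rangle|\le\lambda\|\nabla f(z)\|\,\|z\|\quad\hbox{for all small $z$ with }f(z)=0 .
\end{equation}
Here is our main result.

\begin{theorem}\label{th:main}
Let $(M,F)$ be a closed Finsler manifold with a closed geodesic $\gamma_0$ satisfying {\rm (BK)}. All limits below are taken as $t\to\infty$.
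\begin{description}
\item[(i)] One has
$$
\liminf\frac{S(t)}{\log t}>0,\qquad\limsup\frac{N(t)}t>0,\qquad\liminf\frac{N(t)}{\sqrt t}>0 .
$$
\item[(ii)] If $\gamma_0$ is not a local minimum of $\cL$, then
$$
\lim\frac{S(t)}{\log t}=\infty,\qquad\limsup\frac{N(t)}t=\infty .
$$
\item[(iii)] If $\gamma_0$ is tame and not a local minimum, then $\sum_\beta\ell(\beta)^{-3/2}=\infty$ and
$$
\lim\frac{S(t)\log t}{\sqrt t}=\limsup\frac{N(t)\log t}{t^{3/2}}=\lim\frac{N(t)\log t}{t}=\infty .
$$
\item[(iv)] If no two of the loops $\gamma_0^m$, $m\in\N$, are freely homotopic (for instance, if $[\gamma_0]\ne0$ in $H_1(M;\Q)$), then
$$
\liminf\frac{N(t)\log t}{t^2}>0 .
$$
\end{description}
\end{theorem}

All conclusions are trivial if $N(t)=\infty$ for some $t$. So we may work under
\begin{description}
\item[(F)] $N(t)<\infty$ for every $t$.
\end{description}
Then every nonconstant critical orbit is isolated. In particular, the conclusions of (i) and (ii) hold under Lu's hypothesis (L) alone. Tameness is a mild condition:

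\begin{proposition}\label{prop:tame}
Assume {\rm (F)} and $m^-(\gamma_0)=0$. Then $\gamma_0$ is tame in each of the following cases:
{\rm (a)} $M$ and $F$ are real analytic;
{\rm (b)} $f$ is $C^\infty$ and has finite Milnor number;
{\rm (c)} $C_d(\gamma_0;\Q)\ne0$ in the maximal degree $d=m^0(\gamma_0)+1$.
\end{proposition}

Theorem~\ref{th:main} follows from an existence theorem in which both the length and the index are prescribed. Put $\ell_0=\ell(\gamma_0)$.

\begin{theorem}\label{th:exist}
Assume {\rm (BK)} and {\rm (F)}.
\begin{description}
\item[(i)] There are $K,\delta,p_0>0$ with the following property. For every prime $p\ge p_0$ and every integer $q$ with $2n\le q\le\delta p$ there is a closed geodesic $\gamma_{p,q}$, freely homotopic to $\gamma_0^p$ and of multiplicity not divisible by $p$, such that
\begin{equation}\label{e:box}
q-2n+2\le m^-(\gamma_{p,q})\le q+1,\qquad 0<\ell(\gamma_{p,q})-p\ell_0\le Kq .
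\end{equation}
\item[(ii)] If $\gamma_0$ is not a local minimum, this holds for every $K>0$, with $\delta,p_0$ depending on $K$.
\item[(iii)] If moreover $\gamma_0$ is tame, it holds for every $K>0$ with $Kq^2/p$ in place of $Kq$.
\end{description}
\end{theorem}

\begin{remark}{\rm
The closest earlier growth results have the rate $t/\log t$. Bangert and Hingston \cite{BH} proved it for Riemannian manifolds with infinite abelian fundamental group. Hingston \cite{Hi2} proved it on the two-sphere, using geodesics with homology in the maximal degree and slowest index growth; see \cite{AM} for such geodesics on noncompact manifolds. Fernandes and Pering \cite{FP} recently derived the rate $t/\log t$ for Reeb flows from an orbit of this kind which is non-torsion in homology. The orbits in \cite{Hi2,AM,FP} may have positive mean index, which (BK) excludes. On the other hand, (BK) allows homology in any degree, and where both results apply Theorem~\ref{th:main}(iv) gains a factor $t$ over \cite{FP}.

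Albach \cite{Al} obtained the growth exponent $2$ for reversible metrics on $S^2$, by methods specific to low dimensions. The preprints \cite{OA,CDZ} on Riemannian spheres and rank one symmetric spaces concern infinitude rather than growth. We do not know whether the conclusion of (iv) follows from (BK) alone.}
\end{remark}

\subsection{Basic idea of the proof}

Bangert's homotopy \cite{Ba,BK} deforms an iterated loop one turn at a time. In this way it kills the local homology of $\gamma_0^p$ slightly above its level. That homology lies in boundedly many degrees, so it yields boundedly many geodesics for each $p$.

We use instead the $\Z_p$-equivariant local homology of $\gamma_0^p$, which is nonzero in every large degree. Equivariant Morse theory for closed geodesics was developed by Hingston \cite{Hi1}. To kill the class of degree $q$ we move up to $2q$ turns at once, located at the zeros of a trigonometric polynomial of degree at most $q$. The unit sphere of these polynomials is rotation invariant and $(2q-1)$-connected, and this is all the topology that is needed. Parametrizing a family by the signs of polynomials is an idea from the sweepouts of Gromov and Guth \cite{Gu}. For the bound $Kq^2/p$ we spread each transition over about $p/q$ turns, in the spirit of \cite{Hi2}.

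\vspace{2mm}\noindent{\bf Organization of the paper.} Section~\ref{sec:2} proves the splitting lemma and its sharpness. Section~\ref{sec:3} treats equivariant critical groups. The homotopy is constructed in Section~\ref{sec:4}, and the geodesics are counted in Section~\ref{sec:5}.

\section{Proofs of Theorems~\ref{th:split}, \ref{th:sharp}}\label{sec:2}

Choose a parallel $g$-orthonormal frame $e_1,\dots,e_n$ along $\gamma_0|_{[0,1]}$, and put $\phi(t,x)=\exp_{\gamma_0(t)}\sum x_ie_i(t)$. The frame identifies $\bH$ isometrically with a closed subspace of $H^1([0,1],\R^n)$, and
$$
J(\xi)=\int_0^1L(t,\xi,\dot\xi)\,dt,\qquad L(t,x,v)=F^2(\phi,\partial_t\phi+\partial_x\phi\,v).
$$
For small $|x|$ the function $L(t,\cdot,\cdot)$ has a locally Lipschitz differential. It is $C^2$ off the null set $\{\partial_t\phi+\partial_x\phi\,v=0\}$, and there the homogeneity of $F$ gives constants $a_0,C>0$ with
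\begin{equation}\label{e:bounds}
a_0I\le L_{vv}\le CI,\qquad|L_{xv}|\le C(1+|v|),\qquad|L_{xx}|\le C(1+|v|^2).
\end{equation}
Since $\dot\gamma_0\ne0$, these derivatives are continuous near $[0,1]\times\{(0,0)\}$.

\begin{lemma}\label{lem:convex}
There are $0<a<A$ and a ball about $0$ in $\bH$ on which $\nabla J$ is $A$-Lipschitz and
$$
\pm\langle\nabla J(\xi+w)-\nabla J(\xi),w\rangle\ge a\|w\|^2\qquad\hbox{for }w\in\bH^\pm .
$$
\end{lemma}

\pf Mollify $L$ in $(x,v)$ at scale $\varepsilon$. The result $L^\varepsilon$ satisfies (\ref{e:bounds}) for all small $x$ and all $v$, with constants independent of $\varepsilon$. The associated functional $J^\varepsilon$ has the second G\^ateaux derivative
$$
Q^\varepsilon_\xi(w,w)=\int_0^1\bigl(L^\varepsilon_{vv}[\dot w,\dot w]+2L^\varepsilon_{xv}[w,\dot w]+L^\varepsilon_{xx}[w,w]\bigr)dt,
$$
with coefficients evaluated at $(t,\xi,\dot\xi)$. These forms are uniformly bounded for small $\xi$, and $dJ^\varepsilon(\xi)w\to dJ(\xi)w$ as $\varepsilon\to0$. This gives the Lipschitz bound. It remains to show that $\pm Q^\varepsilon_\xi\ge a\|\cdot\|^2$ on $\bH^\pm$ when $\varepsilon$ and $\|\xi\|$ are small.

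Let $\varepsilon_j\to0$, $\xi_j\to0$ and $Q_j=Q^{\varepsilon_j}_{\xi_j}$. The three coefficients of $Q_j$ converge in measure to those of $B$. By (\ref{e:bounds}) and Vitali's theorem, the first is uniformly bounded, the second converges in $L^2$, and the third converges in $L^1$. Hence $Q_j(w,\cdot)\to B(w,\cdot)$ in norm for each fixed $w$. This settles the finite dimensional space $\bH^-$.

Suppose that $w_j\in\bH^+$ are unit vectors with $\limsup Q_j(w_j,w_j)\le0$. After passing to a subsequence, $w_j=w+u_j$ with $w\in\bH^+$ and $u_j\to0$ weakly, hence uniformly. Then $Q_j(w,u_j)\to0$, and (\ref{e:bounds}) gives $Q_j(u_j,u_j)\ge a_0\|u_j\|^2+o(1)$. Therefore
$$
\liminf Q_j(w_j,w_j)\ge B(w,w)+a_0(1-\|w\|^2)>0,
$$
a contradiction. \eop

The radial rescaling in the next proof is a familiar device in nonsmooth Morse lemmas; see \cite{DHK}. We need its Lipschitz dependence on all variables.

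\begin{lemma}\label{lem:radial}
Let $\Phi$ be a function near $0$ in an orthogonal sum $Z\oplus W$ of Hilbert spaces. Suppose that $\nabla\Phi$ is $A$-Lipschitz, that $\nabla\Phi(0)=0$, and that $\langle\nabla\Phi(\xi+w)-\nabla\Phi(\xi),w\rangle\ge a\|w\|^2$ for $w\in W$, where $0<a<A$. Then for small $z\in Z$ the function $\Phi(z+\cdot)$ has a unique critical point $w(z)$ in a fixed small ball of $W$, and this point is its minimum there. The function $\Phi_1(z)=\Phi(z+w(z))$ has the Lipschitz gradient $\nabla\Phi(z+w(z))$. Moreover there is a bi-Lipschitz homeomorphism $\chi$ between open neighborhoods of $0$ with
$$
\chi(z)=z+w(z),\qquad\Phi(\chi(z+u))=\Phi_1(z)+\|u\|^2\qquad(z\in Z,\ u\in W).
$$
It commutes with every linear isometry preserving $\Phi$, $Z$ and $W$.
\end{lemma}

\pf For small $z$ the map $w\mapsto w-aA^{-2}P_W\nabla\Phi(z+w)$ is a contraction of a fixed small closed ball of $W$. Its fixed point is $w(z)$, and $w(0)=0$. The two hypotheses on $\nabla\Phi$ give $a\|w(z)-w(z')\|\le A\|z-z'\|$. Since $\nabla\Phi(z+w(z))\in Z$, we get
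$$
\Phi_1(z')-\Phi_1(z)=\langle\nabla\Phi(z+w(z)),z'-z\rangle+O(\|z'-z\|^2),
$$
which proves the assertion on $\Phi_1$.

On a product of small balls put $\sigma(z,u)=\Phi(z+w(z)+u)-\Phi_1(z)$. Then
$$
\tfrac a2\|u\|^2\le\sigma\le\tfrac A2\|u\|^2,\qquad\|\nabla_u\sigma\|\le A\|u\|,\qquad\langle\nabla_u\sigma,u\rangle\ge a\|u\|^2 .
$$
The formula $\sigma=\int_0^1\langle\nabla\Phi(z+w(z)+su),u\rangle ds$ also gives
$$
|\sigma(z,u)-\sigma(z',u)|\le C\|z-z'\|\,\|u\|.
$$
Consequently $\rho=\sqrt\sigma$ is Lipschitz in $(z,u)$ and comparable to $\|u\|$. Its radial derivative in $u$ is at least $b=a/\sqrt{2A}$. Define
$$
\Psi(z,u)=(z,\rho(z,u)\,u/\|u\|),\qquad\Psi(z,0)=(z,0).
$$
Write $u=re$ and $u'=r'e'$ with unit vectors $e,e'$ and $r\ge r'\ge0$. Put $R=\rho(z,u)$ and $R'=\rho(z',u')$. We have
$$
\|u-u'\|^2=(r-r')^2+rr'\|e-e'\|^2,\qquad\|Re-R'e'\|^2=(R-R')^2+RR'\|e-e'\|^2,
$$
and $RR'$ is comparable to $rr'$. So $\Psi$ is Lipschitz. The same identities, together with
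$$
b(r-r')\le\rho(z,re)-\rho(z,r'e)\le|R-R'|+C\bigl(\|z-z'\|+\sqrt{rr'}\,\|e-e'\|\bigr),
$$
show that $\Psi$ is injective with Lipschitz inverse. The intermediate value theorem on each ray shows that its image contains a ball about $0$. On that ball let $\chi$ be $\Psi^{-1}$ followed by $(z,u)\mapsto z+w(z)+u$. Every step commutes with the isometries in question. \eop

\noindent{\bf Proof of Theorem~\ref{th:split}}. By Lemma~\ref{lem:convex} we may apply Lemma~\ref{lem:radial} to $J$ with $W=\bH^+$. We obtain a function $J_1$ near $0\in\bH^0\oplus\bH^-$. The function $J_1+\frac a2\|P^-\cdot\|^2$ is concave along $\bH^-$, because it is a minimum of functions with this property. So Lemma~\ref{lem:radial} also applies to $-J_1$ with $W=\bH^-$.

Composing the two changes of variables gives the normal form, with $J(z+\tilde h(z))$ as its last term. Here $\tilde h(z)\in\bH^-\oplus\bH^+$ is a small solution of the equation in (\ref{e:h}). Any such solution is a saddle point of $J(z+\cdot)$, which is strictly concave along $\bH^-$ and strictly convex along $\bH^+$. It is therefore unique, and $\tilde h=h$ near $0$. The equivariance follows from the last assertion of Lemma~\ref{lem:radial}. \eop

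\noindent{\bf Proof of Theorem~\ref{th:sharp}}. Since $\psi$ is bi-Lipschitz, $d\psi(0)$ is bounded below. Its range is dense, because $d\psi(0)[\psi^{-1}(s\eta)/s]\to\eta$ as $s\to0$. So $d\psi(0)$ is invertible and $\psi^{-1}$ is differentiable at $0$. As $J^\circ(z)=J(0)+o(\|z\|^2)$, it follows that $J-J(0)$ is a bounded quadratic form up to $o(\|\eta\|^2)$. Restricting to the dense subspace $X$ identifies this form:
\begin{equation}\label{e:taylor}
J(\eta)=J(0)+\tfrac12B(\eta,\eta)+o(\|\eta\|^2).
\end{equation}

We test this on concentrated variations, as in \cite{AS,Ca}. Fix $t_0\in(0,1)$ and a compactly supported Lipschitz map $\zeta:\R\to\R^n$. Put $\eta_\varepsilon(t)=\varepsilon\zeta((t-t_0)/\varepsilon)$, so that $\|\eta_\varepsilon\|^2=O(\varepsilon)$. In the periodic case $\eta_\varepsilon$ need not lie in $\bH$, but its component along $\dot\gamma_0$ is $O(\varepsilon)$. Removing that component changes $\cL\circ{\rm EXP}$ and the Hessian form by $O(\varepsilon^{3/2})$, since the gradient is Lipschitz and vanishes at $0$.

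In both cases, dividing (\ref{e:taylor}) by $\varepsilon$ and using $\int\dot\zeta=0$, we obtain in the limit $\int_\R R(\dot\zeta(s))ds=0$, where
$$
R(v)=L(t_0,0,v)-L(t_0,0,0)-L_v(t_0,0,0)v-\tfrac12L_{vv}(t_0,0,0)[v,v].
$$
Take $\dot\zeta=v$ on an interval of length $1$, $\dot\zeta=-v/m$ on an adjacent interval of length $m$, and $\dot\zeta=0$ elsewhere. Then $R(v)=-mR(-v/m)\to0$ as $m\to\infty$. Thus $F^2(\gamma_0(t_0),\cdot)$ is a polynomial of degree at most two, and by homogeneity it is a quadratic form. The cases $t_0=0,1$ follow by continuity. \eop

\section{Equivariant critical groups}\label{sec:3}

From now on $M$ is closed and (F) holds. For a prime $p$ let $G=\Z_p\subset S^1$. For a pair of $G$-spaces write
$$
H^G_\ast(U,V)=H_\ast(EG\times_GU,EG\times_GV;\F_p),
$$
and put $C^G_\ast(\gamma)=H^G_\ast(\Lambda(\gamma)\cup S^1\cdot\gamma,\Lambda(\gamma))$. Recall that $H_j(BG;\F_p)=\F_p$ for every $j\ge0$.

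The functional $\cL$ is $S^1$-invariant, has a locally Lipschitz gradient, and satisfies the Palais--Smale condition \cite{Me}. So the equivariant deformation lemmas give the following standard facts for $0<a<b$, in each component of $\Lambda$ (see \cite[Chapter I, \S7]{Ch} and \cite{Hi1,Ra2}).
\begin{description}
\item[(M1)] Inclusion identifies $H^G_\ast(\Lambda^a,\{\cL<a\})$ with the direct sum of the groups $C^G_\ast(\gamma)$ over the critical orbits at level $a$.
\item[(M2)] If $H^G_j(\Lambda^b,\Lambda^a)\ne0$, then $C^G_j(\gamma)\ne0$ for some closed geodesic $\gamma$ with $a<\cL(\gamma)\le b$.
\end{description}
We also recall from \cite{Bo,Ra2} that $m^0(\gamma^m)=\dim\ker({\cal P}_\gamma^m-I)$, where ${\cal P}_\gamma$ is the linearized Poincar\'e map. In particular $m^0(\gamma)\le2n-2$, and $m^0(\gamma^p)=m^0(\gamma)$ for all large primes $p$.

Let $\gamma$ be a closed geodesic of multiplicity $m$. With the notation of Section~\ref{sec:1.1} applied to $\gamma$, and for any small $r>0$, put
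$$
Y=\{\xi\in\bB_r(\bH^0\oplus\bH^-):\ J^\circ(P^0\xi)-\|P^-\xi\|^2<J^\circ(0)\},\qquad\hat Y=Y\cup\{0\}.
$$
Apply excision and Theorem~\ref{th:split}, and shrink the $\bH^+$-component to zero. This shows that both $C_\ast(\gamma;\K)$ and $C^G_\ast(\gamma)$ are computed by the pair $S^1\times_{\Z_m}(\hat Y,Y)$. It is a bundle pair over a circle, so there is a Wang sequence
\begin{equation}\label{e:wang}
\to H_j(\hat Y,Y;\K)\stackrel{\tau-1}{\longrightarrow}H_j(\hat Y,Y;\K)\to C_j(\gamma;\K)\to H_{j-1}(\hat Y,Y;\K)\stackrel{\tau-1}{\longrightarrow}
\end{equation}
with monodromy $\tau$. The groups $H_j(\hat Y,Y;\K)$ are the critical groups of an isolated critical point of a $C^2$ function in finite dimensions. They are finitely generated for $\K=\Z$, and they vanish unless $m^-(\gamma)\le j\le m^-(\gamma)+m^0(\gamma)$; see \cite{GM,Ch,MW}. By (\ref{e:wang}), $C_\ast(\gamma;\Z)$ is finitely generated too.

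\begin{lemma}\label{lem:free}
If $p$ does not divide the multiplicity of $\gamma$ and $C^G_j(\gamma)\ne0$, then $m^-(\gamma)\le j\le m^-(\gamma)+2n-1$.
\end{lemma}

\pf The group $G$ acts freely on the base $S^1/\Z_m$. So $C^G_\ast(\gamma)$ is the ordinary homology of the quotient of $S^1\times_{\Z_m}(\hat Y,Y)$ by $G$. This quotient is again a bundle pair over a circle with fiber $(\hat Y,Y)$. Its Wang sequence gives the claim. \eop

Now let $\gamma_0$ satisfy (BK). Then $\bH^-=0$ and $Y=\{f<0\}\cap\bB_r(\bH^0)$. For small $z\in\bH^0$ write
$$
\xi_z=z+h(z),\qquad\iota(z)={\rm EXP}(\xi_z)\in\Lambda .
$$

\begin{lemma}\label{lem:cycle}
For every small $r>0$ there are a compact pair $(D,D')\subset(\hat Y,Y)$ and a number $p_0$ with the following property. Let $p\ge p_0$ be prime, and let $G$ act trivially on $D$. Then for every $q\ge2n$ the map $z\mapsto\iota(z)^p$ induces a nonzero homomorphism
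$$
H^G_q(D,D')\to C^G_q(\gamma_0^p).
$$
\end{lemma}

\pf Take $\K=\Q$ in (\ref{e:wang}). If $\tau-1$ were onto in every degree, it would be bijective, and $C_\ast(\gamma_0;\Q)$ would vanish. Hence for some $d\le2n-2$ there is an integral relative $d$-cycle of $(\hat Y,Y)$ whose image in $C_d(\gamma_0;\Z)$ has infinite order. Let $D$ be its support and $D'$ the support of its boundary. As $C_d(\gamma_0;\Z)$ is finitely generated, this image is divisible by only finitely many primes. So for large $p$ the map
$$
\iota_\ast:H_d(D,D';\F_p)\to C_d(\gamma_0;\F_p)
$$
is nonzero.

For large primes $p$, the geodesics $\gamma_0$ and $\gamma_0^p$ have equal index and equal nullity. Under these conditions, for isolated orbits, the iteration map
$$
(\Lambda(\gamma_0)\cup S^1\cdot\gamma_0,\Lambda(\gamma_0))\to(\Lambda(\gamma_0^p)\cup S^1\cdot\gamma_0^p,\Lambda(\gamma_0^p))
$$
induces an isomorphism in homology over every field \cite[Theorem 1.9]{Lu1}. This map is $G$-equivariant for the trivial action on its source. By comparison of the spectral sequences of the Borel fibrations, it induces an isomorphism
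$$
C_\ast(\gamma_0;\F_p)\otimes H_\ast(BG;\F_p)\cong C^G_\ast(\gamma_0^p).
$$
The homomorphism in the lemma is thereby identified with $\iota_\ast\otimes{\rm id}$. It is nonzero in degree $q$ because $H_{q-d}(BG;\F_p)\ne0$. \eop

\section{Proofs of Theorem~\ref{th:exist} and Proposition~\ref{prop:tame}}\label{sec:4}

\subsection{An equivariant Bangert homotopy}

Let ${\bf S}_q$ be the $L^2$ unit sphere in the space of real trigonometric polynomials of period $1$ and degree at most $q$. It has dimension $2q$, and $G$ acts on it by translation, fixing the constants $\pm1$. For an integer $1\le T\le p$ and $P\in{\bf S}_q$ define
$$
s_i(P)=\frac pT\,{\rm meas}\Bigl\{t\in\Bigl[\frac ip,\frac{i+T}p\Bigr]:\ P(t)>0\Bigr\}\in[0,1],\qquad i\in\Z/p\Z .
$$
Each $P$ has at most $2q$ zeros in $S^1$, so $s_i$ is continuous by dominated convergence. Moreover
\begin{equation}\label{e:s}
s_i(1)=1,\quad s_i(-1)=0,\quad s_i(P(\cdot+\tfrac1p))=s_{i+1}(P),\quad|s_{i+1}-s_i|\le\tfrac1T .
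\end{equation}
Call $i$ {\bf pure} for $P$ if $s_i=s_{i+1}\in\{0,1\}$, and {\bf mixed} otherwise. If $i$ is mixed, then $P$ has a zero in $(i/p,(i+T+1)/p)$. Each zero accounts for at most $T+1$ residues $i$. Hence
\begin{equation}\label{e:mixed}
\#\{\hbox{mixed }i\}\le2q(T+1)\le4qT .
\end{equation}

Let $(D,D')$ and $p_0$ be as in Lemma~\ref{lem:cycle}. A {\bf system of arcs} is a continuous map $\Gamma:D\times[0,1]^2\to H^1([0,1],M)$ such that, for all $y,s,s',s''$,
\begin{description}
\item[(A1)] $\Gamma(y,s,s')$ ends where $\Gamma(y,s',s'')$ begins;
\item[(A2)] $\Gamma(y,1,1)=\iota(y)$ and $\cL(\Gamma(y,0,0))<\ell_0^2$.
\end{description}
Given such a system, let $\Theta(y,P)\in\Lambda$ be the loop which runs through the arc $\Gamma(y,s_i(P),s_{i+1}(P))$, affinely reparametrized, on $[i/p,(i+1)/p]$. By (A1) and (\ref{e:s}), the map $\Theta:D\times{\bf S}_q\to\Lambda$ is well defined, continuous and $G$-equivariant. Its energy is
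\begin{equation}\label{e:energy}
\cL(\Theta(y,P))=p^2\ell_0^2+p\,\Delta(y,P),\qquad\Delta(y,P)=\sum_{i\in\Z/p\Z}\bigl[\cL(\Gamma(y,s_i,s_{i+1}))-\ell_0^2\bigr].
\end{equation}
By (F) we may fix $\eta>0$ such that $\cL$ has no critical value in $(\ell_0^2,\ell_0^2+\eta]$.

\begin{proposition}\label{prop:kill}
Let $p\ge p_0$ be prime, $q\ge2n$ and $0<W\le p\eta$. Suppose that for some system of arcs and some $T$,
$$
\Delta\le W\ \hbox{ on }D\times{\bf S}_q,\qquad\Delta<0\ \hbox{ on }D'\times{\bf S}_q .
$$
Then there is a closed geodesic $\gamma$, freely homotopic to $\gamma_0^p$ and of multiplicity not divisible by $p$, with
$$
q-2n+2\le m^-(\gamma)\le q+1,\qquad0<\ell(\gamma)-p\ell_0\le W/(2\ell_0).
$$
\end{proposition}

\pf Put $a=p^2\ell_0^2$ and $b=a+pW$. By (\ref{e:energy}), $\Theta$ is an equivariant map of pairs
$$
(D,D')\times{\bf S}_q\to(\Lambda^b,\Lambda(\gamma_0^p)).
$$
Since ${\bf S}_q$ is connected and $\Theta(y,1)=\iota(y)^p$, its image lies in the component of $\gamma_0^p$. We work in that component.

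The sphere ${\bf S}_q$ is $(2q-1)$-connected. So the projection $EG\times_G{\bf S}_q\to BG$ induces an isomorphism in homology in degrees at most $2q-1$. The fixed points $1$ and $-1$ define two sections of this projection, which therefore induce the same map in those degrees. By the K\"unneth formula, $\Theta(\cdot,1)$ and $\Theta(\cdot,-1)$ induce the same homomorphism
$$
H^G_q(D,D')\to H^G_q(\Lambda^b,\Lambda(\gamma_0^p)).
$$
This homomorphism is zero, because $\Theta(D,-1)\subset\Lambda(\gamma_0^p)$ by (A2). On the other hand, Lemma~\ref{lem:cycle} and (M1) show that $\Theta(\cdot,1)$ induces a nonzero homomorphism into $H^G_q(\Lambda^a,\Lambda(\gamma_0^p))$. The exact sequence of the triple $(\Lambda^b,\Lambda^a,\Lambda(\gamma_0^p))$ now gives $H^G_{q+1}(\Lambda^b,\Lambda^a)\ne0$.

By (M2) there is a closed geodesic $\gamma$ with $a<\cL(\gamma)\le b$ and $C^G_{q+1}(\gamma)\ne0$. Its length is at most $\sqrt b\le p\ell_0+W/(2\ell_0)$. If $p$ divided its multiplicity, it would be the $p$-th iterate of a closed geodesic with energy in $(\ell_0^2,\ell_0^2+W/p]$. The choice of $\eta$ excludes this. Lemma~\ref{lem:free} now gives the bounds on the index. \eop

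\subsection{Proof of Theorem~\ref{th:exist}}

\noindent{\bf Step 1}. {\it Proof of {\rm (i)} when $\gamma_0$ is a local minimum.}
Here $Y=\emptyset$ for small $r$, so $D=\{0\}$ and $D'=\emptyset$. By (BK) there is a $C^1$ map $u:[0,1]\times S^1\to M$ with $u(1,\cdot)=\gamma_0$ and $\cL(u(0,\cdot))<\ell_0^2$. Then
$$
\Gamma(0,s,s')(t)=u((1-t)s+ts',t)
$$
is a system of arcs. Let $K_0>0$ be an upper bound for their energies, and take $T=1$. Pure indices contribute at most $0$ to $\Delta$, so (\ref{e:mixed}) gives $\Delta\le W:=4K_0q$. Proposition~\ref{prop:kill} proves (i) with $K=2K_0/\ell_0$ and $\delta=\eta/(4K_0)$.

\vspace{2mm}\noindent{\bf Step 2}. {\it Proof of {\rm (ii)}, and hence of the remaining case of {\rm (i)}.}
For small $z,z'\in\bH^0$ define an arc and its excess energy by
$$
\alpha(z,z')(t)=\exp_{\gamma_0(t)}\bigl((1-t)\xi_z(t)+t\xi_{z'}(t)\bigr),\qquad E(z,z')=\cL(\alpha(z,z'))-\ell_0^2 .
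$$
The arc runs from $\iota(z)(0)$ to $\iota(z')(0)$, and $\alpha(z,z)=\iota(z)$. The map $z\mapsto\xi_z\in X$ is $C^2$, and the energy is $C^2$ on a $C^1$-neighborhood of the arc $\gamma_0$. So $E$ is $C^2$ near $(0,0)$, and $E(z,z)=f(z)$.

Fix a small $r>0$ and take $(D,D')$ from Lemma~\ref{lem:cycle}. As $\gamma_0$ is not a local minimum and $\bH^-=0$, Theorem~\ref{th:split} gives a point $z_\ast\in\bB_r(\bH^0)$ with $f(z_\ast)<0$. Choose $\kappa>0$ with $f\le-\kappa$ on the compact set $D'\cup\{z_\ast\}$. Any continuous map
$$
\zeta:D\times[0,1]\to\bB_r(\bH^0),\qquad\zeta(y,0)=z_\ast,\quad\zeta(y,1)=y,
$$
defines a system of arcs
\begin{equation}\label{e:arcs}
\Gamma(y,s,s')=\alpha(\zeta(y,s),\zeta(y,s')).
\end{equation}

Take $\zeta(y,s)=(1-s)z_\ast+sy$ and $T=1$. Let $K_r$ be the supremum of $|E|$ on $\bB_r(\bH^0)\times\bB_r(\bH^0)$. A pure index contributes $f(y)\le0$ or $f(z_\ast)<0$ to $\Delta$. Therefore $\Delta\le W:=4K_rq$ everywhere, and
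$$
\Delta\le-\kappa(p-4q)+4K_rq\qquad\hbox{on }D'\times{\bf S}_q .
$$
If $q\le\delta p$ and $\delta$ is small enough, the right side is negative and $W\le p\eta$. Proposition~\ref{prop:kill} then gives (\ref{e:box}) with $K=2K_r/\ell_0$. Since $K_r\to0$ as $r\to0$, this proves (ii).

\vspace{2mm}\noindent{\bf Step 3}. {\it A Lipschitz contraction in the tame case.}
We adapt the vector field used for the conic structure of singularities \cite{Mi}. On a fixed small punctured ball in $\bH^0$ we have $\nabla f\ne0$. Put $e=z/\|z\|$ and $\nu=\nabla f/\|\nabla f\|$, and choose $\lambda'\in(\lambda,1)$ with $\lambda'>0$. By (\ref{e:tame}), the open set $U=\{|\langle e,\nu\rangle|<\lambda'\}$ contains the hypersurface $\{f=0\}\setminus\{0\}$. Use a partition of unity to glue the field
$$
\frac{e-\langle e,\nu\rangle\nu}{1-\langle e,\nu\rangle^2}\quad\hbox{on }U
$$
to the field $e$ on $\{f\ne0\}$. The result is a $C^1$ field $V$, tangent to that hypersurface, with
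$$
\langle V,e\rangle=1,\qquad\|V\|\le A_1:=(1-\lambda'^2)^{-1/2}.
$$
Along its trajectories $\|z\|$ grows at unit speed and the sign of $f$ is constant.

For $\sigma\in[0,1]$ let $R(y,\sigma)$ be the point of norm $\sigma\|y\|$ on the trajectory through $y$, with $R=0$ if $\sigma\|y\|=0$. Then $R$ is continuous, and it is $A_1\|y\|$-Lipschitz in $\sigma$. Set
$$
\zeta(y,s)=R(z_\ast,1-2s)\ \hbox{ for }s\le\tfrac12,\qquad\zeta(y,s)=R(y,2s-1)\ \hbox{ for }s\ge\tfrac12 .
$$
Then $f\circ\zeta\le0$ on $D\times[0,1]$, and $\zeta$ is $2A_1r$-Lipschitz in $s$. We use this $\zeta$ in (\ref{e:arcs}).

\vspace{2mm}\noindent{\bf Step 4}. {\it Proof of {\rm (iii)}.}
Let $\theta(z)$ be the differential of $E(z,\cdot)$ at $z$. It is a $C^1$ one-form, and Taylor's formula gives
$$
E(z,z')\le f(z)+\theta(z)[z'-z]+C\|z'-z\|^2
$$
on a fixed small ball. Put $U_y(s)=\int_0^s\theta(\zeta(y,\sigma))[\partial_\sigma\zeta(y,\sigma)]\,d\sigma$. Since $\theta$ is Lipschitz, $\theta(\zeta(y,s))[\zeta(y,s')-\zeta(y,s)]$ differs from $U_y(s')-U_y(s)$ by $O(r^2|s'-s|^2)$. Hence there is $C_1>0$, independent of $r$, with
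\begin{equation}\label{e:telescope}
E(\zeta(y,s),\zeta(y,s'))\le f(\zeta(y,s))+U_y(s')-U_y(s)+C_1r^2|s'-s|^2 .
\end{equation}

Assume $q\le p/8$ and take $T=\lfloor p/(8q)\rfloor\ge p/(16q)$. By (\ref{e:s}) and (\ref{e:mixed}), at least $p/2$ indices are pure, and
$$
\sum_i|s_{i+1}-s_i|^2\le\frac{4q}T\le\frac{64q^2}p .
$$
Sum (\ref{e:telescope}) over the pairs $(s_i,s_{i+1})$, $i\in\Z/p\Z$. The terms with $U_y$ cancel because the sequence is periodic. With $W=64C_1r^2q^2/p$ we obtain
$$
\Delta\le W\ \hbox{ on }D\times{\bf S}_q,\qquad\Delta\le W-\kappa p/2\ \hbox{ on }D'\times{\bf S}_q .
$$
If $q\le\delta p$ and $\delta$ is small enough, then $W<\kappa p/2$ and $W\le p\eta$. Proposition~\ref{prop:kill} gives a geodesic whose length exceeds $p\ell_0$ by at most $32C_1r^2q^2/(\ell_0p)$. Since $r$ can be taken arbitrarily small, (iii) follows. \eop

\subsection{Proof of Proposition~\ref{prop:tame}}

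(a) Choose $g$ real analytic. Then $L(t,\cdot,\cdot)$ extends holomorphically to a neighborhood of $(0,0)$ independent of $t$, and the extension is continuous in $t$. The gradient $\nabla J(\xi)$ is obtained by applying a bounded linear operator $C^0\times C^0\to X$ to $(L_x,L_v)(\cdot,\xi,\dot\xi)$. So $J$ and $\nabla J$ are analytic near $0\in X$. By the analytic implicit function theorem, $h$ and $f$ are analytic.

We claim that an analytic $f$ satisfies (\ref{e:tame}) for every $\lambda>0$. Otherwise the curve selection lemma for semianalytic sets \cite{Lo} gives an analytic arc $z(s)$ in $\{f=0\}$, with $z(0)=0$, along which (\ref{e:tame}) fails for $s>0$. But $\langle\nabla f(z),\dot z\rangle=0$, while $z/\|z\|$ and $\dot z/\|\dot z\|$ have the same limit as $s\downarrow0$. This is a contradiction.

(b) A smooth germ of finite Milnor number becomes a polynomial after a local diffeomorphism $\chi$ fixing $0$ \cite{To}. Since $d\chi(z)z=\chi(z)+o(\|z\|)$, the validity of (\ref{e:tame}) for every $\lambda>0$ is invariant under such a change of variables. So the claim in (a) applies.

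(c) By (\ref{e:wang}), the critical group of $f$ in degree $\dim\bH^0$ is nonzero. An isolated critical point with this property is a strict local maximum \cite[Chapter 8]{MW}. So $0$ is the only small zero of $f$. \eop

\section{Proof of Theorem~\ref{th:main}}\label{sec:5}

We assume (F). Let $x$ be large, and let $p$ range over the primes in $(x,2x]$; there are at least $x/(2\log x)$ of them. We use only values of $q$ which are positive multiples of $2n$. The index ranges in (\ref{e:box}) are then disjoint for different $q$.

The number of critical orbits of length at most $t$, iterates included, is
\begin{equation}\label{e:orbits}
\sum_\beta\lfloor t/\ell(\beta)\rfloor\le tS(t).
\end{equation}
Partial summation gives
\begin{equation}\label{e:partial}
S(t)=\frac{N(t)}t+\int_0^t\frac{N(u)}{u^2}\,du,\qquad\sum_\beta\ell(\beta)^{-3/2}=\frac12\int_0^\infty\frac{S(t)}{t^{3/2}}\,dt .
\end{equation}

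\vspace{2mm}\noindent{\bf Step 1}. {\it Proof of {\rm (ii)} and of the first two claims in {\rm (i)}.}
Let $K$ be a constant for which (\ref{e:box}) holds. Fix $q\in[x^{1/2},x^{3/4}]$ and put $w=Kq/\ell_0$. By the Brun--Titchmarsh inequality \cite{MV}, an interval $(y,y+w]$ with $y>0$, $w>1$ contains at most $2w/\log w$ primes. So $[p,p+w]$ contains at most $5w/\log x$ primes when $x$ is large. A greedy choice therefore yields at least $x/(10w)$ primes in $(x,2x]$ with mutual distances greater than $w$.

By (\ref{e:box}), the corresponding geodesics $\gamma_{p,q}$ have different lengths, all at most $3\ell_0x$. The sum of $1/q$ over our range is $(1+o(1))\log x/(8n)$. So we have found at least
$$
\sum_q\frac{\ell_0x}{10Kq}\ge\frac{\ell_0x\log x}{100nK}
$$
different critical orbits. By (\ref{e:orbits}) and (\ref{e:partial}),
$$
\limsup\frac{N(t)}t\ge\liminf\frac{S(t)}{\log t}\ge\frac1{300nK}.
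$$
If $\gamma_0$ is not a local minimum, Theorem~\ref{th:exist}(ii) allows us to let $K\to0$.

\vspace{2mm}\noindent{\bf Step 2}. {\it The last claim in {\rm (i)}.}
The mean index $\mu(\gamma)=\lim m^-(\gamma^m)/m$ satisfies $|\mu(\gamma)-m^-(\gamma)|\le n-1$; see \cite{Ra1}. The ratio $\mu/\ell$ is unchanged by iteration. Fix one prime $p\in(x,2x]$ and let $q\le\sqrt p$. By (\ref{e:box}),
$$
p\ell_0\,\frac{\mu(\gamma_{p,q})}{\ell(\gamma_{p,q})}=\frac{q+O(1)}{1+O(q/p)}=q+O(1),
$$
uniformly in $p$ and $q$. So these ratios take at least ${\rm const}\cdot\sqrt x$ different values. Hence $N(3\ell_0x)\ge{\rm const}\cdot\sqrt x$.

\vspace{2mm}\noindent{\bf Step 3}. {\it Proof of {\rm (iii)}.}
Fix $K>0$ and use Theorem~\ref{th:exist}(iii). For $q\le Q:=\sqrt{\ell_0x/K}$ the length of $\gamma_{p,q}$ lies in $(p\ell_0,(p+1)\ell_0]$. So different pairs $(p,q)$ give different orbits, and (\ref{e:orbits}) yields
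$$
3\ell_0x\,S(3\ell_0x)\ge\Bigl\lfloor\frac Q{2n}\Bigr\rfloor\frac x{2\log x}.
$$
Since $K$ is arbitrary, $S(t)\log t/\sqrt t\to\infty$. By (\ref{e:partial}) the series $\sum\ell(\beta)^{-3/2}$ diverges, and a bound $N(t)=O(t^{3/2}/\log t)$ is impossible.

For the last limit, fix $Q\ge2n$ independently of $x$. Let $\ell_\ast>0$ be the least length of a closed geodesic, and choose $K<\ell_\ast/(3Q^2)$. Suppose that $q,q'\le Q$ and that, up to rotation,
$$
\gamma_{p,q}=\beta^m,\qquad\gamma_{p',q'}=\beta^{m'}
$$
for one prime geodesic $\beta$. Then $m,m'\le3\ell_0x/\ell_\ast$, and
$$
m\ell(\beta)=p\ell_0+\epsilon,\qquad m'\ell(\beta)=p'\ell_0+\epsilon',\qquad0<\epsilon,\epsilon'\le KQ^2/x .
$$
It follows that
$$
|m'p-mp'|=|m\epsilon'-m'\epsilon|/\ell_0\le3KQ^2/\ell_\ast<1 .
$$
Thus $m'p=mp'$. Since $p$ does not divide $m$, we get $p=p'$ and $m=m'$, and then $q=q'$ by comparing indices. So different pairs $(p,q)$ give different prime geodesics, and
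$$
N(3\ell_0x)\ge\Bigl\lfloor\frac Q{2n}\Bigr\rfloor\frac x{2\log x}
$$
for all large $x$. Since $Q$ is arbitrary, $N(t)\log t/t\to\infty$.

\vspace{2mm}\noindent{\bf Step 4}. {\it Proof of {\rm (iv)}.}
Use Theorem~\ref{th:exist}(i) for all $q\le\delta x$. Suppose again that $\gamma_{p,q}=\beta^m$ and $\gamma_{p',q'}=\beta^{m'}$ with $\beta$ prime. Then $\gamma_0^{pm'}$ and $\gamma_0^{p'm}$ are both freely homotopic to $\beta^{mm'}$. The hypothesis gives $pm'=p'm$, and as in Step~3 we conclude that $(p,q)=(p',q')$. Therefore
$$
N\bigl((2\ell_0+K\delta)x\bigr)\ge\Bigl\lfloor\frac{\delta x}{2n}\Bigr\rfloor\frac x{2\log x}
$$
for all large $x$. This completes the proof of Theorem~\ref{th:main}. \eop

\end{document}
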